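\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\begin{document}

\title[Short proofs for semisimple weak Hopf algebras]
{Short proofs of Nikshych's theorems on semisimple weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

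\begin{abstract}
We give a short proof of Nikshych's Class Equation and second trace
formula for a semisimple weak Hopf algebra $A$. Both come from one
identity, obtained by letting the canonical integral act on the
invariants of an $A$-module. We also prove his theorem on the stability
of the Jacobson radical of an $A$-module algebra by counting dimensions
of socles. This proof does not need $A$ to be pseudo-unitary.
\end{abstract}
\maketitle


\section{Introduction}

The Class Equation of G.~Kac and Y.~Zhu \cite{K, Z}, the trace formula
of R.~Larson and D.~Radford \cite{LR}, and the theorem of V.~Linchenko
on Jacobson radicals \cite{Li} are basic results on semisimple Hopf
algebras. In \cite{N2} D.~Nikshych carried all three over to weak Hopf
algebras. That paper does not single out one main theorem. We take its
central result to be the Class Equation together with the second trace
formula \cite[Theorems 4.2.4 and 5.2.2]{N2}, and we also treat the
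theorem on radicals \cite[Theorem 6.1.3]{N2}. The remaining theorem,
\cite[Theorem 6.2.2]{N2}, already has a proof of a few lines, to which
we have nothing to add.

The proof of the Class Equation in \cite{N2} follows M.~Lorenz
\cite{Lo}. It expresses the central idempotents of the character
algebra through the characters of that algebra, and it finds a
normalizing constant by restricting an integral to the minimal weak
Hopf subalgebra. Categorical versions \cite{ENO1, O2, Sh} use a pivotal
structure and the Drinfeld center. The proof of the theorem on radicals
in \cite{N2} is a trace argument, for which one must first construct a
canonical pivotal element, identify it, and show that it is positive.
Our proofs of the three theorems use none of these tools, and no result
of \cite{N2}. The paper is arranged as follows.

Section 2 fixes notation and lists the background that we quote.

In Section 3 we compute the trace of the canonical integral on an
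arbitrary module (Proposition~\ref{trace of ell}). The integral maps
the module into its invariants and is a scalar there, so the trace can
be read off at once.

In Section 4 we deduce that
\[
\Tr(S^2|_{eA^*}) = d\,\dim(A)\,t(e)
\]
for every idempotent $e$ of the character algebra. Here $d$ is the
dimension of the base, $\dim(A)$ is the categorical dimension, and
$t(e)$ is the coefficient of the trivial character in $e$. For
primitive $e$ the number $t(e)^{-1}$ is an eigenvalue of an integer
matrix, with eigenvector $e\otimes e$. This proves the Class Equation
(Theorem~\ref{class equation}). The idea of getting integrality from
the Casimir tensor is that of A.~Jacoby and M.~Lorenz \cite{JL}, who
worked with ordinary Hopf algebras.

In Section 5 we take for $e$ the Frobenius-Perron idempotent and obtain
the second trace formula (Theorem~\ref{second trace}). We also shorten
the proof of its corollary that $A$ is pseudo-unitary exactly when
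$S^2$ has positive eigenvalues.

In Section 6 we use the Frobenius-Perron idempotent of $A^*$ to prove
the stability of the Jacobson radical (Theorem~\ref{radical}), with the
hypothesis of pseudo-unitarity removed. The main step is that the
action of a fusion category preserves semisimplicity of modules. That
statement was recently proved by E.~Heng and M.~Stroi\'nski
\cite[Corollary 4.8]{HS}, building on the theory of radicals of algebra
objects of \cite{CSZ}. We prove it directly, by an argument that we
have not found in the literature.


\section{Preliminaries}

\subsection{Weak Hopf algebras}

All algebras and modules are finite-dimensional over $\CC$. Let $A$ be
a weak Hopf algebra with comultiplication $\Delta(h)=h\1\otimes h\2$,
counit $\epsilon$, and antipode $S$. Its counital maps are
\[
\eps_t(h)=h\1S(h\2)=\epsilon(1\1h)1\2,\qquad
\eps_s(h)=S(h\1)h\2=1\1\epsilon(h1\2).
\]
We use the following elementary consequences of the axioms
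\cite[Section 2]{BNSz}. The maps $\eps_t$ and $\eps_s$ are projections
onto commuting subalgebras $A_t$ and $A_s$, which are spanned by the
right and the left legs of $\Delta(1)$ respectively. The antipode is an
anti-automorphism that interchanges $A_t$ and $A_s$. For $g,h\in A$,
$z\in A_t$, and $y\in A_s$,
\begin{gather}
\label{counital}
\epsilon(gh)=\epsilon(g\eps_t(h)),\qquad
\eps_t(zh)=z\eps_t(h),\qquad \eps_t(y)=S(y),\\
\label{bases}
\Delta(z)=1\1z\otimes 1\2,\qquad \Delta(y)=1\1\otimes 1\2y,\\
\label{cancel}
h\1\otimes\eps_t(h\2)=1\1h\otimes 1\2,\qquad
h\1\otimes S^{-1}(h\3)h\2=h1\1\otimes 1\2.
\end{gather}
The dual $A^*$ is a weak Hopf algebra, and its maps $S$ and $\eps_t$
are the transposes of those of $A$.

The {\em trivial module} is $A_t$ with the action $h\cdot z=\eps_t(hz)$.
One calls $A$ {\em connected} if $\End_A(A_t)=\CC$, {\em biconnected}
if $A$ and $A^*$ are connected, and {\em regular} if $S^2$ is the
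identity on $A_t$ and $A_s$. We put $d=\dim_\CC A_t$ and write $L_x$
for left multiplication by $x$.

For regular $A$ it is well known that
\begin{equation}
\label{counit}
\Tr(L_z|_{A_t})=\epsilon(z)\quad\text{for } z\in A_t,
\qquad\text{in particular}\quad d=\epsilon(1).
\end{equation}
Indeed, the trace of $h\mapsto z\eps_t(h)$ is
$\epsilon(1\1z1\2)=\epsilon(z1\2S(1\1))$ by \eqref{counital}, and
regularity gives $1\2S(1\1)=S(1\1S(1\2))=1$.

\subsection{Characters and dimensions}
\label{characters}

Let $A$ be connected and semisimple. Then $\Rep(A)$ is a fusion
category with the product $V\boxtimes W=\Delta(1)(V\otimes W)$. Let
$V_1=A_t,V_2,\dots,V_n$ be the simple modules, let $\chi_j\in A^*$ be
their characters, and let $\chi_j^*=S(\chi_j)$ be the character of
$V_j^*$. Since $V_j^{**}\cong V_j$, we have $S^2(\chi_j)=\chi_j$. The
$\chi_j$ form a basis, with integer structure constants, of the
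{\em character algebra} $R(A)\subset A^*$. Its unit is $\chi_1$.

Let $t(x)$ be the coefficient of $\chi_1$ in $x\in R(A)$. By duality
$t(\chi_i\chi_j^*)=\delta_{ij}$. So the form $t(xy)$ is symmetric and
non-degenerate, and
\begin{equation}
\label{dual bases}
\sum_j t(x\chi_j)\,t(y\chi_j^*)=t(xy),\qquad x,y\in R(A).
\end{equation}
The integer matrices of left multiplication by $\chi_j$ and $\chi_j^*$
are transposes of each other. Thus $R(A)$ is isomorphic to a
self-adjoint algebra of matrices, and so it is semisimple.

Put $\rho=\sum_j\FPdim(V_j)\chi_j$ and
$\FPdim(A)=\sum_j\FPdim(V_j)^2$, where $\FPdim(V_j)>0$ is the
Frobenius-Perron dimension. As in any fusion ring,
$\chi_j\rho=\FPdim(V_j)\rho$ \cite[Section 3.3]{EGNO}. Hence
$\rho/\FPdim(A)$ is an idempotent all of whose coefficients are
positive. We call it the {\em Frobenius-Perron idempotent}.

For regular $A$ the {\em categorical dimension} $\dim(A)=\dim(\Rep(A))$
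is given by
\begin{equation}
\label{dimension}
\dim(A)=\Tr(S^2|_A)/d^2,
\end{equation}
see \cite[Remark 2.25]{ENO1}; the reader may take this as the
definition. One calls $A$ {\em pseudo-unitary} if $\dim(A)=\FPdim(A)$.
As in \cite{N2}, we quote from \cite[Theorem 2.3]{ENO1} that
$\dim(A)\neq0$. In the Class Equation this serves only to make the
ratios in the statement meaningful. For pseudo-unitary $A$ it is
obvious.

\subsection{Module algebras}
\label{module algebras}

An {\em $A$-module algebra} is an algebra $M$ with a left $A$-action
such that $h\cdot(mm')=(h\1\cdot m)(h\2\cdot m')$ and
$h\cdot1=\eps_t(h)\cdot1$. Put $H=A^*$ and identify $X\otimes H$ with
$\Hom_\CC(A,X)$ for any space $X$. The formula $\delta(m)(h)=h\cdot m$
defines a multiplicative and coassociative map
$\delta:M\to M\otimes H$. For an $M$-module $X$ and an $H$-module $W$,
the algebra $M$ acts through $\delta$ on
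\[
X\boxtimes W=\delta(1)(X\otimes W).
\]
This is the usual action of $\Rep(H)$ on $M$-modules. It is exact in
each variable, and
\begin{equation}
\label{action}
(X\boxtimes W)\boxtimes W'=X\boxtimes(W\boxtimes W'),\qquad
X\boxtimes H_t\cong X.
\end{equation}
The first relation is coassociativity. For the second, let
$\psi\in H_t$ and $y=1\1\la\psi,1\2\ra$. By \eqref{bases}, $\delta(m)$
sends $x\otimes\psi$ to the function
$h\mapsto(y\eps_t(h)\cdot m)x=(h\cdot1)\,m\,(y\cdot1)x$. So evaluation
at $h=1$ is the required isomorphism.


\section{The canonical integral and semisimplicity}

\subsection{The canonical integral}

Let $A$ be any weak Hopf algebra. Define $\ell\in A$ by
\begin{equation}
\label{ell}
\la\phi,\ell\ra=\Tr(L_\phi S^2|_{A^*}),\qquad \phi\in A^*.
\end{equation}
It is known that $\ell$ is a left integral \cite{BNSz}. We include the
standard computation.

\begin{lemma}
\label{integral}
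We have $h\ell=\eps_t(h)\ell$ for all $h\in A$.
\end{lemma}
\begin{proof}
Let $T(h)\in\End_\CC(A^*)$ be the transpose of $L_h$. Then
$T(g)T(h)=T(hg)$ and $T(h)S^2=S^2T(S^2(h))$. We have
\[
L_{T(h)\phi}=T(h\1)\,L_\phi\,T(S^{-1}(h\2)),
\]
because the right side, applied to $\psi\in A^*$ and evaluated at
$g\in A$, gives
\[
\la\phi,h\1g\1\ra\la\psi,S^{-1}(h\3)h\2g\2\ra
=\la\phi,hg\1\ra\la\psi,g\2\ra
\]
by \eqref{cancel}. By cyclicity of the trace,
\[
\la\phi,h\ell\ra=\Tr\bigl(L_{T(h)\phi}S^2\bigr)
=\Tr\bigl(L_\phi S^2\,T(S(h\2))T(h\1)\bigr)
=\Tr\bigl(L_\phi S^2\,T(\eps_t(h))\bigr).
\]
The last expression does not change when $h$ is replaced by
$\eps_t(h)$.
\end{proof}

\subsection{Its action on invariants}

\begin{proposition}
\label{trace of ell}
Let $A$ be connected. Then $\eps_t(\ell)=c1$ for a scalar $c$ with
$c\,\epsilon(1)=\Tr(S^2|_A)$, and for every $A$-module $V$
\[
\Tr(\ell|_V)=c\,\dim_\CC\Hom_A(A_t,V).
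\]
\end{proposition}
\begin{proof}
Let $V^A=\{v\in V\mid hv=\eps_t(h)v\text{ for all }h\in A\}$. The
module $A_t$ is generated by $1$, whose annihilator is
$\{h-\eps_t(h)\mid h\in A\}$. Hence $V^A\cong\Hom_A(A_t,V)$. By
Lemma~\ref{integral}, $\ell V\subset V^A$.

For $V=A_t$ we have $V^A=\CC1$, so $\eps_t(\ell)=\ell\cdot1=c1$ for
some $c$. Applying $\epsilon$ gives
$c\,\epsilon(1)=\epsilon(\ell)=\Tr(S^2|_{A^*})=\Tr(S^2|_A)$. For any
$V$, the element $\ell$ maps $V$ into $V^A$ and acts on $V^A$ as
$\eps_t(\ell)=c$. So its trace is $c\dim_\CC V^A$.
\end{proof}

This contains a criterion of \cite{N1}, which we need in Section 6.

\begin{corollary}
\label{criterion}
If $A$ is connected and $\Tr(S^2|_A)\neq0$, then $A$ is semisimple.
\end{corollary}
\begin{proof}
Here $c\neq0$, and $\ell/c$ is a left integral with
$\eps_t(\ell/c)=1$. A weak Hopf algebra with such an integral is
semisimple by Maschke's theorem \cite[Theorem 3.13]{BNSz}.
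\end{proof}

\begin{note}
In the rest of the paper $A$ is regular, biconnected, and semisimple.
These are the standing hypotheses under which the theorems of \cite{N2}
are stated.
\end{note}


\section{The class equation}

\subsection{Idempotents of the character algebra}

\begin{proposition}
\label{identity}
For every idempotent $e\in R(A)$ we have
\[
\Tr(S^2|_{eA^*})=d\,\dim(A)\,t(e).
\]
\end{proposition}
\begin{proof}
Since $S^2(e)=e$, the projection $L_e$ onto $eA^*$ commutes with $S^2$.
So the left side is $\la e,\ell\ra$. By
Proposition~\ref{trace of ell}, $\la x,\ell\ra=c\,t(x)$ for every
character $x$, hence for all $x\in R(A)$. Finally, $c=d\dim(A)$ by
\eqref{counit} and \eqref{dimension}.
\end{proof}

\begin{lemma}
\label{eigenvalue}
If $e\in R(A)$ is a primitive idempotent, then $t(e)\neq0$ and
$t(e)^{-1}$ is an algebraic integer.
\end{lemma}
\begin{proof}
As $R(A)$ is semisimple, $exe=\omega(x)e$ for a linear form $\omega$ on
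$R(A)$. Then $t(xe)=\omega(x)t(e)$, so $t(e)\neq0$ by non-degeneracy.
Let $C=\sum_j\chi_j\otimes\chi_j^*$. By \eqref{dual bases}, for all
$x,y\in R(A)$,
\[
(t\otimes t)\bigl((x\otimes y)\,C\,(e\otimes e)\bigr)
=t(exey)=\omega(x)\,t(ey)=t(e)^{-1}\,t(xe)\,t(ye).
\]
Hence $C(e\otimes e)=t(e)^{-1}\,e\otimes e$. Thus $t(e)^{-1}$ is an
eigenvalue of $L_C$, which has an integer matrix in the basis
$\{\chi_i\otimes\chi_j\}$.
\end{proof}

\begin{remark}
The statement of the lemma is known: $t(e)^{-1}$ is a formal codegree
in the sense of \cite{O1}. The eigenvalue equation is a form of Schur
orthogonality, cf.\ \cite{JL} and \cite[Lemma 3.1]{ENO2}.
\end{remark}

\subsection{Proof of the class equation}

\begin{theorem}[The Class Equation]
\label{class equation}
Let $\chi_1=e_1+\dots+e_k$ be a decomposition of the unit of $R(A)$
into orthogonal primitive idempotents, and put
$n_i=\Tr(S^2|_{e_iA^*})/d$. Then
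\[
\dim(A)=n_1+\dots+n_k,
\]
each $n_i$ is non-zero, and each $\dim(A)/n_i$ is an algebraic integer.
\end{theorem}
\begin{proof}
By Proposition~\ref{identity}, $n_i=\dim(A)\,t(e_i)$. The sum of the
$t(e_i)$ is $t(\chi_1)=1$. The other two assertions follow from
Lemma~\ref{eigenvalue}, since $\dim(A)\neq0$.
\end{proof}


\section{The trace formula}

\subsection{Categorical and Frobenius-Perron dimensions}

\begin{theorem}[The second trace formula]
\label{second trace}
The two dimensions of $A$ are related by
\[
\dim(A)=\frac{\Tr(S^2|_{\rho A^*})}{d}\,\FPdim(A).
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{identity} to $e=\rho/\FPdim(A)$, for which
$t(e)=\FPdim(A)^{-1}$.
\end{proof}

\subsection{Positivity of the square of the antipode}

This subsection is not used elsewhere. Like \cite{N2}, it relies on two
further results of \cite[Section 8]{ENO1}. The first is that
$\dim(A)\leq\FPdim(A)$. The second is that a pseudo-unitary fusion
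category has a pivotal structure whose dimensions are the
Frobenius-Perron dimensions. For pseudo-unitary $A$ this gives an
invertible $G\in A$ such that $S^2(h)=GhG^{-1}$, $\eps_t(G)=1$, and
\[
\Delta(G^{\pm1})=\Delta(1)(G^{\pm1}\otimes G^{\pm1}),\qquad
\la\chi_j,G^{\pm1}\ra=d\,\FPdim(V_j).
\]
The next statement is \cite[Corollary 3.4.5]{N2}. We obtain it from one
evaluation of an integral, without the theory of trivial group-like
elements.

\begin{proposition}
\label{pivot}
Let $A$ be pseudo-unitary and let $w=1\1\la\rho,1\2\ra\in A_s$. Then
$w$ has positive eigenvalues and $G=wS(w)^{-1}$.
\end{proposition}
\begin{proof}
Let $p\in A_t$ be the spectral idempotent of $S(w)$ for an eigenvalue
$\mu$. By \eqref{counital} and \eqref{counit},
\[
0<\la\rho,p\ra=\la\rho,\eps_t(p)\ra=\epsilon(wp)=\epsilon(pS(w))
=\mu\dim_\CC(pA_t).
\]
So $S(w)$, and hence $w$, has positive eigenvalues.

Let $\lambda\in A^*$ be the element \eqref{ell} for the weak Hopf
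algebra $A^*$. Computing on each matrix block of $A$, we find
\[
\la\lambda,h\ra=\sum_j\la\chi_j,hG\ra\la\chi_j,G^{-1}\ra
=d\,\la\rho,hG\ra.
\]
Lemma~\ref{integral} for $A^*$ says that $h\1\la\lambda,h\2\ra\in A_t$
for all $h\in A$. For $h=G^{-1}$ this shows that $z=wG^{-1}$ lies in
$A_t$. Applying $\eps_t$ to $zG=w$ gives $z=S(w)$, and this element
commutes with $w$.
\end{proof}

\begin{corollary}
The eigenvalues of $S^2$ are all positive exactly when $A$ is
pseudo-unitary.
\end{corollary}
\begin{proof}
If $A$ is pseudo-unitary, then $G$ is a product of two commuting
elements with positive eigenvalues. So $G$, and conjugation by $G$,
have positive eigenvalues.

For the converse we argue as in \cite{N2}. By \eqref{cancel}, the
functional $\rho\,\eps_t(\phi)$ is $h\mapsto\la\rho,yh\ra$, where
$y=1\1\la\phi,1\2\ra$ runs through $A_s$ as $\phi$ runs through $A^*$.
These functionals are fixed by $S^2$. They form a $d$-dimensional
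subspace of $\rho A^*$, because $\rho$ is a non-degenerate trace on
$A$. If all eigenvalues of $S^2$ are positive, it follows that
$\Tr(S^2|_{\rho A^*})\geq d$. Then $\dim(A)\geq\FPdim(A)$ by
Theorem~\ref{second trace}, so equality holds.
\end{proof}


\section{Radicals of module algebras}

Let $M$ be an $A$-module algebra. The weak Hopf algebra $H=A^*$ is
connected and $\Tr(S^2|_H)=d^2\dim(A)\neq0$. So $H$ is semisimple by
Corollary~\ref{criterion}. Let $W_1=H_t,W_2,\dots,W_r$ be its simple
modules, and write its Frobenius-Perron idempotent as
$e=\sum_ja_j[W_j]$. We use only that $e^2=e$ and that all $a_j$ are
positive.

\subsection{Counting socles}

For an $M$-module $X$, let $s(X)$ be the dimension of its socle and let
$\gr X$ be the direct sum of its composition factors. The function $s$
is additive on direct sums and subadditive on short exact sequences.
Since $\boxtimes$ is exact,
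\begin{equation}
\label{socle}
s(X\boxtimes W)\leq s\bigl((\gr X)\boxtimes W\bigr),\qquad
\gr(X\boxtimes W)\cong\gr\bigl((\gr X)\boxtimes W\bigr).
\end{equation}

\begin{proposition}
\label{semisimple}
If $N$ is a semisimple $M$-module, then so is $N\boxtimes W$ for every
$H$-module $W$.
\end{proposition}
\begin{proof}
Consider the real vector space spanned by the isomorphism classes of
$M$-modules, subject only to the relations $[X\oplus X']=[X]+[X']$. The
maps $s$ and $\gr$ extend to it linearly. Because $H$ is semisimple,
\eqref{action} makes it a right module over the real Grothendieck ring
of $H$. Define a linear form on it by
\[
D(x)=s\bigl((\gr x)\,e\bigr)-s(x\,e).
\]
For a module $X$, keeping only the term $j=1$ and using \eqref{socle}
for the others gives
\[
D([X])=\sum_ja_j\Bigl(s\bigl((\gr X)\boxtimes W_j\bigr)
-s(X\boxtimes W_j)\Bigr)\geq a_1\bigl(\dim_\CC X-s(X)\bigr).
\]
So $D([X])\geq0$, and $D([X])=0$ forces $X$ to be semisimple.

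Now put $u=\gr([N]e)$ and $x=ue$. By \eqref{socle},
$\gr x=\gr([N]e^2)=u$. Hence $(\gr x)e=x=xe$, and $D(x)=0$. But
\[
x=\sum_{i,j}a_ia_j\,\bigl[\gr(N\boxtimes W_i)\boxtimes W_j\bigr]
\]
has positive coefficients, so every module in this sum is semisimple.
The terms with $i=1$ are the modules $N\boxtimes W_j$.
\end{proof}

\subsection{Stability of the radical}

\begin{theorem}
\label{radical}
The Jacobson radical $J$ of every finite-dimensional $A$-module algebra
$M$ satisfies $A\cdot J\subset J$, whether or not $A$ is
pseudo-unitary.
\end{theorem}
\begin{proof}
Let $m\in J$. By Proposition~\ref{semisimple}, $(M/J)\boxtimes H$ is
semisimple, so $m$ annihilates it. Hence $\delta(m)=\delta(m)\delta(1)$
annihilates $(M/J)\otimes H$. Applying it to $1\otimes1$ gives
$\delta(m)\in J\otimes H$, that is, $h\cdot m\in J$ for all $h\in A$.
\end{proof}

\begin{remark}
For ordinary Hopf algebras, S.~Skryabin \cite{Sk} derived stability of
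the radical from cosemisimplicity under a growth condition, and
A.~Chirvasitu \cite{Ch} gave a short form of Linchenko's argument for
actions that preserve the ordinary trace. Positive idempotents obtained
from the Frobenius-Perron theorem have been used before to study
categorical actions, for example in \cite{KMMZ}.
\end{remark}


\begin{thebibliography}{KMMZ}

\bibitem[BNSz]{BNSz} G.~B\"ohm, F.~Nill, and K.~Szlach\'anyi,
\textit{Weak Hopf algebras I. Integral theory and $C^*$-structure},
J.\ Algebra \textbf{221} (1999), 385--438.

\bibitem[Ch]{Ch} A.~Chirvasitu,
\textit{Associative/Lie radical (co)invariance under tracial
(co)actions}, \texttt{arXiv:2608.04851} (2026).

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, and T.~Zorman,
\textit{Simple algebras and exact module categories},
\texttt{arXiv:2501.06629} (2025).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
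\textit{Tensor categories}, Math.\ Surveys and Monographs
\textbf{205}, AMS (2015).

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, and V.~Ostrik,
\textit{On fusion categories},
Ann.\ of Math.\ \textbf{162} (2005), 581--642.

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, and V.~Ostrik,
\textit{On a necessary condition for unitary categorification of fusion
rings}, \texttt{arXiv:2102.13239} (2021).

\bibitem[HS]{HS} E.~Heng and M.~Stroi\'nski,
\textit{Algebras in fusion categories: species and hereditary
algebras}, \texttt{arXiv:2602.19144} (2026).

\bibitem[JL]{JL} A.~Jacoby and M.~Lorenz,
\textit{Frobenius divisibility for Hopf algebras},
\texttt{arXiv:1511.02130} (2015).

\bibitem[K]{K} G.~Kac,
\textit{Certain arithmetic properties of ring groups},
Functional Anal.\ Appl.\ \textbf{6} (1972), 158--160.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, and
J.~Zimmermann,
\textit{Simple transitive $2$-representations of small quotients of
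Soergel bimodules}, Trans.\ AMS \textbf{371} (2019), 5551--5590.

\bibitem[LR]{LR} R.~Larson and D.~Radford,
\textit{Semisimple cosemisimple Hopf algebras},
Amer.\ J.\ Math.\ \textbf{110} (1988), 187--195.

\bibitem[Li]{Li} V.~Linchenko,
\textit{Nilpotent subsets of Hopf module algebras},
in ``Groups, rings, Lie and Hopf algebras,''
Math.\ Appl.\ \textbf{555}, Kluwer (2003).

\bibitem[Lo]{Lo} M.~Lorenz,
\textit{On the class equation for Hopf algebras},
Proc.\ AMS \textbf{126} (1998), 2841--2844.

\bibitem[N1]{N1} D.~Nikshych,
\textit{On the structure of weak Hopf algebras},
Adv.\ Math.\ \textbf{170} (2002), 257--286.

\bibitem[N2]{N2} D.~Nikshych,
\textit{Semisimple weak Hopf algebras},
J.\ Algebra \textbf{275} (2004), 639--667;
\texttt{arXiv:math/0304098}, whose numbering we follow.

\bibitem[O1]{O1} V.~Ostrik,
\textit{On formal codegrees of fusion categories},
\texttt{arXiv:0810.3242} (2008).

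\bibitem[O2]{O2} V.~Ostrik,
\textit{Pivotal fusion categories of rank $3$},
Mosc.\ Math.\ J.\ \textbf{15} (2015), 373--396.

\bibitem[Sh]{Sh} K.~Shimizu,
\textit{The monoidal center and the character algebra},
J.\ Pure Appl.\ Algebra \textbf{221} (2017), 2338--2371.

\bibitem[Sk]{Sk} S.~Skryabin,
\textit{Structure of $H$-semiprime Artinian algebras},
Algebr.\ Represent.\ Theory \textbf{14} (2011), 803--822.

\bibitem[Z]{Z} Y.~Zhu,
\textit{Hopf algebras of prime dimension},
Internat.\ Math.\ Res.\ Notices (1994), no.~1, 53--59.

\end{thebibliography}

\end{document}
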